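\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\PPP}{\mathfrak{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Automorphisms of quaternionic fake quadrics: a short proof}
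\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\v{z}ambi\'c and Roulleau showed that a non-trivial automorphism of a quaternionic fake quadric has a finite fixed point set, and that $\ZZ/2\ZZ$, $(\ZZ/2\ZZ)^2$, $\DD_4$, $\DD_6$, $\DD_8$ and $\DD_{10}$ occur as groups of factor preserving automorphisms of such surfaces. We give a short proof of this theorem. Each example is the kernel of a homomorphism from a maximal lattice to the desired group, and the inequality $p_g\geq0$ forces this homomorphism to be onto. The same argument realises the group $\DD_{12}$.
\end{abstract}

\maketitle

\section{Introduction}

Minimal surfaces of general type with $c_1^2=8$, $c_2=4$ and $q=p_g=0$ are called \emph{fake quadrics}. The classical examples have the form $X_\Gamma=\Gamma\backslash\HH\times\HH$, with $\HH$ the upper half plane and $\Gamma\subset\PSL_2(\RR)^2$ a cocompact torsion-free lattice. For reducible $\Gamma$ we refer to the classification of Bauer, Catanese and Grunewald \cite{BCG}. An irreducible $\Gamma$ comes from a quaternion algebra, and the fake quadric is then called \emph{quaternionic}. Such surfaces were constructed by Shavel \cite{Shavel}, and their commensurability classes were studied by D\v{z}ambi\'c \cite{Dz} and by Linowitz, Stover and Voight \cite{LSV}.

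Their automorphisms are the subject of the paper \cite{DR} by D\v{z}ambi\'c and Roulleau. We keep the definition made in Section 4 of that paper: the \emph{automorphism group} of $X_\Gamma$ is
\[
\Aut(X_\Gamma)=N\Gamma/\Gamma,
\]
where $N\Gamma$ is the normaliser of $\Gamma$ in $\PSL_2(\RR)^2$. It consists of the biholomorphic maps whose lifts preserve the two factors of $\HH\times\HH$ (see Remark \ref{rem:swap} for the others). Our purpose is to give a simpler proof of their main theorem, in which $\DD_n$ denotes the dihedral group of order $2n$.

\begin{mainthm}[{\cite[Theorem A]{DR}}]\label{thm:A}
a) A biholomorphic map $\sigma\neq\mathrm{id}$ of a quaternionic fake quadric to itself, factor preserving or not, has a finite fixed point set.

b) Each of the groups
\[
\ZZ/2\ZZ,\quad(\ZZ/2\ZZ)^2,\quad\DD_4,\quad\DD_6,\quad\DD_8,\quad\DD_{10}
\]
is isomorphic to $\Aut(X)$ for some quaternionic fake quadric $X$.
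\end{mainthm}

Most of the work lies in part b), which is proved in \cite{DR} one example at a time. For a dihedral group, the starting point there is a congruence subgroup of a group of quaternions of norm one. Its index is computed by strong approximation and a theorem of Riehm \cite{Riehm}, and its torsion is studied with Shavel's criteria. Its normaliser is then determined. Finally the resulting group extension is identified by generators and relations, the generators coming from embeddings of quadratic extensions, some of which are checked by computer.

We reach the same surfaces from the opposite side. We start with a maximal lattice $N$ and write down a homomorphism $\varphi$ from $N$ to the desired group $G$, using the natural dihedral quotient of a local division algebra. If $\Gamma=\ker\varphi$ is torsion-free, the volume formula gives
\[
1\leq1+p_g(X_\Gamma)\leq\frac{|\varphi(N)|}{|G|}\leq1 .
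\]
This one line shows both that $X_\Gamma$ is a fake quadric and that $N/\Gamma\cong G$. Thus no congruence index is computed, no element of $N$ is constructed and no extension problem arises. Torsion is excluded by Hensel's lemma. The general results on lattices that we quote, Propositions \ref{prop:MS} and \ref{prop:Borel}, are also used in \cite{DR}.

The local ingredients are classical. A lower bound for $\chi$ is used in a similar way by Szab\'o \cite[Section 4]{Szabo}, to prove that three given elements generate the lattice of a fake quadric. Our proof of part a) is a shortened form of the one in \cite{DR}, from which we take the use of the Lefschetz formula.

Section 2 collects the facts we quote. Part a) is proved in Section 3 and part b) in Section 4. At the end of Section 4 we show that the automorphism group of order $24$ whose structure was left open in \cite[Section 4.6]{DR} is $\DD_{12}$.

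\section{Generalities on quaternionic lattices}

Recall that a lattice in $\PSL_2(\RR)^2$ is irreducible when both its projections to $\PSL_2(\RR)$ are dense. For a lattice $\Lambda$ we put
\[
\chi(\Lambda)=\frac{1}{16\pi^2}\,\mathrm{vol}(\Lambda\backslash\HH\times\HH),
\]
each factor having curvature $-1$. Passing to a subgroup of index $m$ multiplies $\chi$ by $m$.

\begin{prop}[{Matsushima--Shimura \cite{MS}; see \cite[Section 2.1]{Dz}}]\label{prop:MS}
Let $\Gamma\subset\PSL_2(\RR)^2$ be an irreducible cocompact torsion-free lattice. Then $X_\Gamma$ is a minimal surface of general type with
\[
q=0,\qquad 1+p_g=\chi(\Gamma),\qquad c_1^2=2c_2=8\chi(\Gamma).
\]
In particular $\chi(\Gamma)\geq1$, with equality if and only if $X_\Gamma$ is a fake quadric.
\end{prop}

A surface of general type has finitely many automorphisms, so $N\Gamma$ is again a lattice.

Let $k$ be a real quadratic field. For a prime $v$ of $k$, we denote by $k_v$ the completion, by $\mathfrak{o}_v$ its ring of integers and by $n_v$ the cardinality of the residue field. Given two distinct primes $\pp,\qq$, there is a unique quaternion algebra $B$ over $k$ ramified exactly at $\pp$ and $\qq$ \cite[III.3]{Vig}. We write $x\mapsto\bar x$ for its conjugation and $\Nrd(x)=x\bar x$ for the reduced norm. Choose a maximal order $\OO\subset B$ and put
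\[
N=\{x\in B^*\mid x\OO x^{-1}=\OO,\ \Nrd(x)\text{ is totally positive}\}/k^*.
\]
The two real places of $k$ embed $N$ in $\PSL_2(\RR)^2$.

\begin{prop}[{Shimizu \cite{Shimizu}, Borel \cite{Borel}; see \cite[Section 2.2]{Dz}}]\label{prop:Borel}
The group $N$ is an irreducible cocompact lattice, it is contained in no larger lattice of $\PSL_2(\RR)^2$, and
\[
\chi(N)\leq c(B):=\tfrac18\,\zeta_k(-1)(n_\pp-1)(n_\qq-1).
\]
\end{prop}

More precisely, the image in $N$ of the group of norm one elements of $\OO$ has $\chi=4c(B)$, and its index is a multiple of $4$. We shall need the well-known values (see \cite{Zagier})
\[
\zeta_k(-1)=\tfrac1{12},\ \tfrac16,\ \tfrac1{30},\ \tfrac16
\qquad\text{for}\qquad
k=\QQ(\sqrt2),\ \QQ(\sqrt3),\ \QQ(\sqrt5),\ \QQ(\sqrt{13}).
\]

Let $\varepsilon_v(x)\in\{0,1\}$ be the parity of the valuation of $\Nrd(x)$ at $v$. This defines a homomorphism $\varepsilon_v:N\to\ZZ/2\ZZ$. It is trivial for $v\neq\pp,\qq$, because the normaliser of $M_2(\mathfrak{o}_v)$ is $k_v^*\GL_2(\mathfrak{o}_v)$. Hence, if $x$ represents an element of $N$, there is a fractional ideal $\mathfrak a$ with
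\begin{equation}\label{eq:ideal}
(\Nrd(x))=\pp^{\varepsilon_\pp(x)}\qq^{\varepsilon_\qq(x)}\mathfrak a^2 .
\end{equation}
The fields $\QQ(\sqrt2)$, $\QQ(\sqrt5)$ and $\QQ(\sqrt{13})$ have class number one and a unit of norm $-1$. In these fields totally positive units are therefore squares, and $\pp,\qq$ have totally positive generators $\pi_\pp,\pi_\qq$. After multiplying $x$ by an element of $k^*$ we may then assume
\begin{equation}\label{eq:norm}
\Nrd(x)=\pi_\pp^{\varepsilon_\pp(x)}\pi_\qq^{\varepsilon_\qq(x)}.
\end{equation}

\section{Fixed points of an automorphism}

\begin{proof}[Proof of Theorem \ref{thm:A} a)]
Let $\sigma$ be a biholomorphic map of the quaternionic fake quadric $X=X_\Gamma$ to itself, with fixed point set $F$. Given $P\in F$, identify each factor $\HH$ with the unit disc so that the origin lies over $P$. The lift $s$ of $\sigma$ fixing the origin normalises $\Gamma$, and it has one of the forms
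\[
\text{(i)}\quad s(z,w)=(az,bw),\qquad\qquad\text{(ii)}\quad s(z,w)=(aw,bz),
\]
with $|a|=|b|=1$. Since $\Gamma$ preserves the factors, the same case occurs for all $P\in F$. Suppose that $F$ is infinite. It is compact, so we can choose $P$ non-isolated in $F$. Then $s$ has the eigenvalue $1$.

In case (i) we may assume by symmetry that $s=(g,1)$. For $(h,h')\in\Gamma$, the commutator of $s$ and $(h,h')$ is $(ghg^{-1}h^{-1},1)\in\Gamma$. So the continuous map $h\mapsto ghg^{-1}h^{-1}$ sends a dense subset of the connected group $\PSL_2(\RR)$ into the closed discrete set $\{t\mid(t,1)\in\Gamma\}$. It is therefore constant, equal to $1$. Thus $g$ is central, so $g=1$ and $\sigma=\mathrm{id}$.

In case (ii) we get $ab=1$, hence $\sigma^2=\mathrm{id}$. This in turn gives $ab=1$ at every point of $F$, so $F$ is everywhere locally given by $z=aw$. Hence $F$ is a non-empty smooth compact curve, on which the metric of $X$ induces a metric of negative curvature. By Gauss--Bonnet its Euler number $e(F)$ is negative. But $b_1(X)=b_3(X)=0$ and $b_2(X)=2$, so the Lefschetz formula for the involution $\sigma$ gives
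\[
e(F)=2+\Tr(\sigma^*\mid H^2(X,\RR))\geq0 .
\]
This contradiction excludes case (ii).
\end{proof}

\section{Quaternionic fake quadrics with prescribed automorphism groups}

Let $k$, $B$ and $N$ be as in Section 2. All the examples come from the following criterion.

\begin{lem}\label{lem:criterion}
Let $G$ be a group of order $1/c(B)$ and let $\varphi:N\to G$ be a homomorphism whose kernel $\Gamma$ is torsion-free. Then $X_\Gamma$ is a quaternionic fake quadric and $\Aut(X_\Gamma)\cong G$.
\end{lem}

\begin{proof}
By Propositions \ref{prop:MS} and \ref{prop:Borel},
\[
1\leq\chi(\Gamma)=|\varphi(N)|\,\chi(N)\leq|G|\,c(B)=1 .
\]
So $\chi(\Gamma)=1$ and $\varphi$ is onto. The lattice $N\Gamma$ contains the maximal lattice $N$, hence $N\Gamma/\Gamma=N/\Gamma\cong G$.
\end{proof}

To obtain homomorphisms, let $v\in\{\pp,\qq\}$ and recall the structure of the division algebra $B_v=B\otimes_kk_v$ \cite[II.1]{Vig}. We have
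\[
B_v=L\oplus Lj,\qquad jtj^{-1}=\bar t\quad(t\in L),
\]
where $L/k_v$ is the unramified quadratic extension and $j^2$ is a uniformiser of $k_v$. The valuation ring of $B_v$ is $\OO_v=\mathfrak{o}_L\oplus\mathfrak{o}_Lj$. Its maximal ideal is $\PPP=\OO_vj$, and its residue field is the residue field $\FF_{n_v^2}$ of $L$.

\begin{lem}\label{lem:dihedral}
The group $B_v^*/k_v^*(1+\PPP)$ is isomorphic to $\DD_{n_v+1}$. Its rotations are the classes of the elements whose reduced norm has even valuation.
\end{lem}

\begin{proof}
These elements form the subgroup $k_v^*\OO_v^*$, which has index $2$ in $B_v^*$. Its image in the quotient is $\FF_{n_v^2}^*/\FF_{n_v}^*$, a cyclic group of order $n_v+1$ represented by elements $t\in\mathfrak{o}_L^*$. The element $j$ lies outside this subgroup, and modulo $k_v^*$ we have $j^2\equiv1$ and $jtj^{-1}=\bar t\equiv t^{-1}$.
\end{proof}

The inclusion $B\subset B_v$ thus induces a homomorphism
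\[
\theta_v:N\longrightarrow\DD_{n_v+1},
\]
and $\theta_v(x)$ is a rotation if and only if $\varepsilon_v(x)=0$. Torsion is controlled by the usual passage to roots of unity.

\begin{lem}\label{lem:torsion}
Let $v\in\{\pp,\qq\}$.

a) If $m\geq3$ divides $n_v-1$, then $B^*$ has no element of order $m$.

b) Let $x\in B^*$ represent an element of prime order $\ell$ in $N$. Then $u=x\bar x^{-1}$ has order $\ell$ in $B^*$. We have $\ell\leq5$, and $\ell=5$ only if $k=\QQ(\sqrt5)$. If $\ell=2$, then $x^2=-\Nrd(x)$.

c) If moreover $\theta_v(x)=1$, then $v$ divides $\ell$.
\end{lem}

\begin{proof}
a) By Hensel's lemma, $T^m-1$ is a product of linear factors over $k_v$. Since $B_v$ is a division algebra, a root of this polynomial in $B$ lies in $k_v\cap B=k$. As $k$ is real, that root is $\pm1$.

b) The elements $x$ and $\bar x$ commute. They are distinct because $x\notin k$, and $x^\ell=\bar x^\ell$ because $x^\ell\in k$. So $u$ has order $\ell$. If $\ell=2$, then $\bar x=-x$ and $x^2=-\Nrd(x)$. If $\ell$ is odd, then $u+u^{-1}=u+\bar u\in k$, so $k$ contains the real subfield of the $\ell$-th cyclotomic field. That subfield has degree $(\ell-1)/2$, and it is $\QQ(\sqrt5)$ for $\ell=5$.

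c) From $x\in k_v^*(1+\PPP)$ we get $u\in1+\PPP$. Hence $0=1+u+\dots+u^{\ell-1}\equiv\ell\pmod\PPP$.
\end{proof}

\subsection{Fake quadrics with the six automorphism groups}

In each row of the following table, choose primes $\pp,\qq$ of $k$ with the indicated norms. They exist: in $\QQ(\sqrt2)$ the prime $2$ ramifies, $3$ and $5$ are inert and $7$ splits; in $\QQ(\sqrt{13})$ the prime $2$ is inert and $3$ splits; in $\QQ(\sqrt5)$ the prime $2$ is inert and $5$ ramifies.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
Row & $k$ & $n_\pp$ & $n_\qq$ & $c(B)$ & $\varphi$ & $G$\\
\hline\hline
1 & $\QQ(\sqrt2)$ & $7$ & $9$ & $1/2$ & $\varepsilon_\pp$ & $\ZZ/2\ZZ$\\
\hline
2 & $\QQ(\sqrt2)$ & $2$ & $25$ & $1/4$ & $(\varepsilon_\pp,\varepsilon_\qq)$ & $(\ZZ/2\ZZ)^2$\\
\hline
3 & $\QQ(\sqrt{13})$ & $3$ & $4$ & $1/8$ & $\theta_\pp$ & $\DD_4$\\
\hline
4 & $\QQ(\sqrt2)$ & $2$ & $9$ & $1/12$ & $(\theta_\pp,\varepsilon_\qq)$ & $\DD_3\times\ZZ/2\ZZ\cong\DD_6$\\
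\hline
5 & $\QQ(\sqrt2)$ & $7$ & $2$ & $1/16$ & $\theta_\pp$ & $\DD_8$\\
\hline
6 & $\QQ(\sqrt5)$ & $4$ & $5$ & $1/20$ & $(\theta_\pp,\varepsilon_\qq)$ & $\DD_5\times\ZZ/2\ZZ\cong\DD_{10}$\\
\hline
\end{tabular}
\end{center}

\medskip
\noindent The six algebras are taken from \cite[Section 4]{DR}; the first two go back to \cite{Shavel}.

\begin{proof}[Proof of Theorem \ref{thm:A} b)]
In every row $|G|=1/c(B)$. By Lemma \ref{lem:criterion} it suffices to show that $\ker\varphi$ is torsion-free. Suppose that $x$, normalised as in \eqref{eq:norm}, represents an element of prime order $\ell$ in $\ker\varphi$. The letters a), b), c) below refer to Lemma \ref{lem:torsion}.

In rows 1 and 2, each of $3$ and $4$ divides $n_\pp-1$ or $n_\qq-1$. So by a), $B^*$ has no element of order $3$ or $4$. By b) we get $\ell=2$ and $x^2=-\Nrd(x)$. This equals $-1$, or possibly $-3$ in row 1, where we take $\pi_\qq=3$. But then $x$ has order $4$ or $(x-1)/2$ has order $3$, a contradiction.

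In the other rows $\theta_\pp(x)=1$, so $\pp$ divides $\ell$ by c). In row 5 this means $\ell=7$, which b) excludes. In row 3 it means $\ell=3$, so $u$ has order $3=n_\qq-1$, which a) excludes. In rows 4 and 6 it means $\ell=2$. Here $\varepsilon_\pp(x)=\varepsilon_\qq(x)=0$, so $x^2=-1$, which a) excludes because $4$ divides $n_\qq-1$.
\end{proof}

\subsection{A fake quadric with automorphism group $\DD_{12}$}

The proof of Theorem \ref{thm:A} is complete. One more example is obtained by using both dihedral quotients at once.

\begin{prop}
Let $k=\QQ(\sqrt3)$, let $\pp,\qq$ be its primes of norm $2$ and $3$, and let $\Gamma$ be the kernel of $(\theta_\pp,\theta_\qq):N\to\DD_3\times\DD_4$. Then $X_\Gamma$ is a fake quadric with $\Aut(X_\Gamma)\cong\DD_{12}$.
\end{prop}

\begin{proof}
We have $c(B)=1/24$. No prime number is divisible by both $\pp$ and $\qq$, so $\Gamma$ is torsion-free by Lemma \ref{lem:torsion} c). Let $x$ represent an element of $N$. Taking norms in \eqref{eq:ideal} shows that $2^{\varepsilon_\pp(x)}3^{\varepsilon_\qq(x)}$ is the norm of an element of $k$. Neither $2$ nor $3$ is such a norm, since in an integral solution of $a^2-3b^2=2d^2$ or of $a^2-3b^2=3d^2$ all of $a,b,d$ are divisible by $3$. Hence $\varepsilon_\pp=\varepsilon_\qq$ on $N$. So the image of $N$ lies in the group of pairs consisting of two rotations or of two reflections. This group is $(\ZZ/3\ZZ\times\ZZ/4\ZZ)\rtimes\ZZ/2\ZZ\cong\DD_{12}$, and Lemma \ref{lem:criterion} applies.
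\end{proof}

The lattice $\Gamma$ contains the congruence subgroup of level $\PPP_2\PPP_3$ considered in \cite[Section 4.6]{DR}. Both have $\chi=1$, so they coincide, and the group of order $24$ found there is $\DD_{12}$. In the same way, the six surfaces of the table are surfaces of \cite{DR}.

\begin{rem}\label{rem:swap}
A biholomorphic map exchanging the factors can exist only if $\{\pp,\qq\}$ is stable under $\mathrm{Gal}(k/\QQ)$ \cite[Section 2]{LSV}. In rows 1, 3 and 5 the group $G$ is therefore the group of all biholomorphic maps of $X_\Gamma$.

For the surfaces of rows 2, 4 and 6, the definition of $\Aut(X_\Gamma)$ adopted in \cite{DR} matters. Here Galois conjugation fixes $\pp$ and $\qq$, so it extends to a ring automorphism $\tau$ of $B$. By Eichler's theorems \cite[III.5]{Vig}, all maximal orders of $B$ are conjugate, and the reduced norms of units of $\OO$ take all four signatures. After composing $\tau$ with an inner automorphism, we may thus assume that $\tau(\OO)=\OO$ and that $\tau$ acts on $B\otimes_\QQ\RR=M_2(\RR)^2$ as the exchange of factors followed by conjugation by matrices of positive determinant. As $\tau$ preserves the kernels of the $\theta_v$ and $\varepsilon_v$, it gives a biholomorphic map of $X_\Gamma$ exchanging the factors. So $G$ has index $2$ in the group of all biholomorphic maps.
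\end{rem}

\begin{rem}
The table of quotient surfaces in \cite[Theorem B]{DR} is a separate statement, which we do not treat. We only note that its row for $\ZZ/10\ZZ$ needs a correction. At a fixed point, an automorphism of order $10$ of the surface of row 6 lifts to an element $x$ of order $10$ in $N$. The eigenvalues of its differential are primitive tenth roots of unity $a_1,a_2$, and the numbers $a_i+a_i^{-1}$ are the two real images of $u+u^{-1}\in\QQ(\sqrt5)$, where $u=x\bar x^{-1}$. These numbers are irrational, hence distinct. So $a_2\neq a_1^{\pm1}$, and the quotient singularity has type $A_{10,3}$ rather than $A_{10,1}$ or $A_9$.
\end{rem}

\end{document}
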